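\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb Q}\newcommand{\bT}{\mathbb T}\newcommand{\bZ}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}\newcommand{\fb}{\mathfrak b}\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}\newcommand{\fh}{\mathfrak h}\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}\newcommand{\fn}{\mathfrak n}\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}\newcommand{\fs}{\mathfrak s}\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}\newcommand{\fw}{\mathfrak w}\newcommand{\fz}{\mathfrak z}
\newcommand{\cM}{\mathcal M}\newcommand{\cC}{\mathcal C}\newcommand{\cO}{\mathcal O}
\newcommand{\sX}{\mathscr X}\newcommand{\sZ}{\mathscr Z}
\newcommand{\Gh}{\widehat G}\newcommand{\eps}{\epsilon}
\newcommand{\Ind}{\operatorname{Ind}}\newcommand{\Ad}{\operatorname{Ad}}
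\newcommand{\ad}{\operatorname{ad}}\newcommand{\vol}{\operatorname{vol}}
\newcommand{\supp}{\operatorname{supp}}\newcommand{\tr}{\operatorname{tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rems}[thm]{Remarks}
\newtheorem{defin}[thm]{Definition}

\title[Brown's theorem for solvable $p$-adic groups]{Limits of monomial representations and \\ Brown's theorem for solvable $p$-adic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Fell topology on the unitary dual of every algebraic group of
triangular matrices over a $p$-adic field, and more generally of every
connected solvable group whose orbits admit stable polarizations: the
bijection given by the orbit method is a homeomorphism. This extends the
$p$-adic version of Brown's theorem beyond nilpotent groups, and is a $p$-adic
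counterpart of the Leptin--Ludwig theorem. The proof rests on a converse, for
amenable groups, to the continuity of induction. We also show that the
statement is false for a four-dimensional connected solvable group without
stable polarizations.
\end{abstract}

\maketitle

\section*{Introduction}

Kirillov \cite{kirillov} classified the irreducible unitary representations of
a simply connected nilpotent Lie group by coadjoint orbits, and Brown
\cite{brown} showed that this classification respects the natural topologies
on the two sides. The passage from nilpotent to solvable groups took another
twenty years. It was completed for exponential Lie groups by Leptin and Ludwig
\cite{LL}.

Over a $p$-adic field the classification is due to Moore \cite{moore} for
unipotent groups and to Howe \cite{howe} for solvable ones; see also
\cite{duflo,maktouf1}. Boyarchenko and Sabitova \cite{BS} proved the analogue
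of Brown's theorem for unipotent $p$-adic groups, and Echterhoff and Kl\"uver
\cite{EK} extended it to a large class of locally compact nilpotent groups. A
recent account of the unipotent case is \cite{maktouf2}. Outside the nilpotent
world we know of descriptions of the topology only for particular groups
\cite{rosenberg} and for groups with commutative unipotent radical, which are
covered by \cite{williams}. The argument of \cite{BS} exhausts the group by
compact open subgroups, and this is impossible once a split torus is present.

Our main result, Theorem \ref{t:main}, treats solvable groups. Let $G$ be a
$p$-adic algebraic group which is commutative modulo its unipotent radical
$U$. Assume that every linear form $f$ on the Lie algebra of $U$ has a
polarization preserved by the stabilizer $G_f$. This holds for all algebraic
groups of triangular matrices, for example for the Borel subgroups of split
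reductive groups. The unitary dual $\Gh$ is then parameterized by the
conjugacy classes of pairs $(\ell,\chi)$, where $\ell$ is a character of an
open subring of the Lie algebra of $G$ and $\chi$ is a compatible character of
the corresponding group $G_f$. We prove that this parameterization is a
homeomorphism. The topology on pairs combines the usual convergence of $\ell$
with convergence of $\chi$ along the varying stabilizers. The second notion is
taken from the theory of groupoid $C^*$-algebras \cite{vWW,CN}. For $G=U$ we
recover the theorem of \cite{BS}.

One would like to have the same statement for all connected solvable groups.
In \S\ref{ss:counter} we show that it is false, already for the extension of
the three-dimensional Heisenberg group by an anisotropic torus.

The main tool is Theorem \ref{t:limit}, which concerns arbitrary amenable
totally disconnected groups. It says that an irreducible limit of monomial
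representations is weakly contained in a single representation induced from a
limit of the inducing data. Such limits were introduced by Fell \cite{fell}
and were used by Joy \cite{joy} to reprove Brown's theorem. The way we exploit
amenability comes from the theory of limit operators \cite{LS,SW}, and the
result is close in spirit to the Effros--Hahn conjecture proved in \cite{GR}.
In Section \ref{s:orbit} we compute the spectrum of a monomial representation
of $G$, adapting the inductive method used for unipotent groups in
\cite{CGG,maktouf2}. Section \ref{s:brown} combines the two results.

\section{Limits of monomial representations}\label{s:limit}

\subsection{The statement}
In this section $G$ is any amenable, second countable, totally disconnected
locally compact group. Throughout the paper representations are unitary, and
characters are continuous homomorphisms to the unit circle $\bT$. We write
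$\prec$ for weak containment and $\sim$ for weak equivalence. We often use the
fact that an irreducible representation weakly contained in a finite union of
families is weakly contained in one of them.

A \emph{pair} $m=(H,\eta)$ consists of a closed subgroup $H\subset G$ and a
character $\eta$ of $H$. Put $\rho_m=\Ind_H^G\eta$. We identify $m$ with the
graph of $\eta$, and give the set $\cM$ of pairs the Chabauty topology of
closed subgroups of $G\times\bT$. Thus $m_n\to m$ means that $H_n\to H$ and
that $\eta_n(h_n)\to\eta(h)$ whenever $h_n\in H_n$ tend to $h$.

For a compact open subgroup $J\subset G$, let $\cM_J$ be the set of pairs with
$\eta|_{H\cap J}=1$. These are the closed subgroups of $G\times\bT$ which miss
the open set $J\times(\bT\setminus\{1\})$, or equivalently the compact set
$J\times\{\operatorname{Re}z\le0\}$. So $\cM_J$ is compact and open. These sets
cover $\cM$, which is therefore locally compact and second countable. The
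group $G$ acts on $\cM$ by conjugation, and $\rho_{gm}\cong\rho_m$.

For $Y\subset\cM$ and $a\in C^*(G)$ put $\|a\|_Y=\sup_{m\in Y}\|\rho_m(a)\|$,
with $\sup\varnothing=0$. We abbreviate $\pi\prec\{\rho_m\}_{m\in Y}$ to
$\pi\prec Y$. Let $\partial m$ be the set of limits in $\cM$ of sequences
$g_nm$ such that $g_nH$ tends to infinity in $G/H$.

\begin{thm}\label{t:limit}
Let $\pi$ be an irreducible representation of $G$.
\begin{enumerate}[$($a$)$]
\item If $Y\subset\cM$ is $G$-stable and $\pi\prec Y$, then $\pi\prec\rho_m$
for some $m\in\overline Y$.
\item If $\pi\prec\rho_m$, then $\pi$ is a subrepresentation of $\rho_m$ or
$\pi\prec\partial m$.
\end{enumerate}
\end{thm}

\subsection{Auxiliary results}
We realize $\rho_m$ on functions $\varphi$ on $G$ satisfying
$\varphi(gh)=\eta(h)^{-1}\gamma_H(h)^{-1}\varphi(g)$, where
$\gamma_H=(\Delta_G/\Delta_H)^{1/2}$. Bounded Borel functions on $G/H$ act by
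multiplication. For $a\in C_c^\infty(G)$ and a compact open set $C\subset G$
put
\[
\nu_{a,C}(m)=\|\rho_m(a)1_{CH}\|.
\]
Right translation by $g$ shows that $\nu_{a,C}(gm)=\|\rho_m(a)1_{CgH}\|$.

\begin{lem}\label{l:nu}
The operator $\rho_m(a)1_{CH}$ has finite rank, and $\nu_{a,C}$ is a continuous
function on $\cM$ with compact support.
\end{lem}
\begin{proof}
Fix a compact open subgroup $J_0$ and normalize the left Haar measure of each
$H$ by $\vol(H\cap J_0)=1$. For $b\in C_c^\infty(G)$ put
$\varphi_b(g)=\int_Hb(gh)\eta(h)\gamma_H(h)\,dh$. Then
$\rho_m(a)\varphi_b=\varphi_{a*b}$ and
$\langle\varphi_b,\varphi_{b'}\rangle=\varphi_{b'^**b}(1)$.

We first check that $\varphi_b(1)$ is continuous in $m$. Let $J$ be a compact
open subgroup under which $b$ is right invariant. On $\cM_J$, the number
$\varphi_b(1)$ is the sum of the terms $b(h)\eta(h)\gamma_H(h)\vol(H\cap J)$
over the cosets $gJ\subset\supp b$ that meet $H$, where $h\in H\cap gJ$.
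Whether $H$ meets a given compact open set is locally constant in $m$. By
counting cosets, $\vol(H\cap J')$ is locally constant for every compact open
subgroup $J'$. Hence so is
$\Delta_H(h)=\vol(H\cap J)/\vol(H\cap gJg^{-1})$. Finally, $\eta(h)$ is
continuous in $m$. As $J$ can be taken arbitrarily small, the claim follows.

Now choose $J$ so that $a$ is right $J$-invariant and $C=\bigsqcup_iJc_i$. The
projection $e_J$ onto $J$-fixed vectors commutes with $1_{CH}$, and
$\rho_m(a)=\rho_m(a)e_J$. The range of $e_J1_{CH}$ is spanned by the finitely
many vectors $\varphi_i=\varphi_{1_{Jc_i}}$. We have $\varphi_i\ne0$ exactly
when $m\in\cM_{c_i^{-1}Jc_i}$. This gives finite rank and compact support. The
vectors $\varphi_i$ and $\varphi_j$ are linearly dependent if $H$ meets
$c_i^{-1}Jc_j$, and orthogonal otherwise. So, locally in $m$, a fixed subfamily
of the $\varphi_i$ is an orthogonal basis of this range. After normalizing
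this basis, $\nu_{a,C}(m)^2$ is the largest eigenvalue of the Gram matrix of
its image under $\rho_m(a)$. This matrix is continuous in $m$.
\end{proof}

Since $\|\rho_m(a)\|=\sup_C\nu_{a,C}(m)$, the lemma contains Fell's continuity
of induction:
\begin{equation}\label{e:fell}
\|a\|_{\overline Y}=\|a\|_Y.
\end{equation}
Amenability enters only through the next estimate, in which it is essential
that $C$ does not depend on $m$.

\begin{lem}\label{l:local}
Given $a\in C_c^\infty(G)$ and $\eps>0$, there is a compact open set
$C\subset G$ such that, for every $m\in\cM$ and every Borel set
$\Omega\subset G/H$,
\[
\|\rho_m(a)1_\Omega\|^2\le\eps+
\sup\bigl\{\nu_{a,C}(gm)^2 : CgH/H\text{ meets }\Omega\bigr\}.
\]
\end{lem}
\begin{proof}
Put $b=a^**a$ and choose $\delta>0$ with $\delta\|b\|_1\le\eps$. Let $dg$ be a
right Haar measure. By Reiter's criterion there is $\beta\in C_c(G)$ with
$\beta\ge0$, $\int\beta\,dg=1$ and $\int|\beta(gk)-\beta(g)|\,dg\le\delta$ for
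all $k\in\supp b$. Fix a compact open subgroup $J$ and put
$C=(\supp\beta)^{-1}J$. For each of the countably many $J$-orbits
$O\subset G/H$ define
\[
u_O(y)=\Bigl(\int_{\{g\,:\,gy\in O\}}\beta(g)\,dg\Bigr)^{1/2},\qquad y\in G/H.
\]
Then $\sum_Ou_O^2=1$, and $u_O$ vanishes outside $CgH/H$ if $O=JgH/H$. For
$k\in\supp b$ we have
\[
\sum_O|u_O(k^{-1}y)-u_O(y)|^2\le\sum_O|u_O(k^{-1}y)^2-u_O(y)^2|\le\delta .
\]
Hence $w_k(y)=\sum_Ou_O(k^{-1}y)u_O(y)$ lies between $1-\delta$ and $1$.

Let $\varphi$ be a unit vector supported in $\Omega$. We have
$\sum_O\langle\rho_m(k)u_O\varphi,u_O\varphi\rangle
=\langle w_k\rho_m(k)\varphi,\varphi\rangle$. Integrating against $b(k)$ gives
\[
\|\rho_m(a)\varphi\|^2\le\eps+\sum_O\|\rho_m(a)u_O\varphi\|^2 .
\]
For $O=JgH/H$ the corresponding term is at most
$\nu_{a,C}(gm)^2\|u_O\varphi\|^2$, and it vanishes unless $CgH/H$ meets
$\Omega$. Since $\sum_O\|u_O\varphi\|^2=1$, the lemma follows.
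\end{proof}

\subsection{Proof of Theorem \ref{t:limit}}
(a) Consider the closed $G$-stable sets $Y'\subset\overline Y$ with
$\pi\prec Y'$. Let $\{Y_i\}$ be a chain of such sets, with intersection
$Y_\infty$, and let $a,\eps,C$ be as in Lemma \ref{l:local}. For every $i$,
\[
\|\pi(a)\|^2\le\|a\|_{Y_i}^2\le\eps+\sup\nolimits_{Y_i}\nu_{a,C}^2 .
\]
By Lemma \ref{l:nu} and compactness,
$\inf_i\sup_{Y_i}\nu_{a,C}=\sup_{Y_\infty}\nu_{a,C}\le\|a\|_{Y_\infty}$. Thus
$\pi\prec Y_\infty$, and Zorn's lemma provides a minimal set $Y_0$ in our
family. It is nonempty. Since $\pi$ is irreducible, $Y_0$ is not the union of
two proper closed $G$-stable subsets. So each nonempty $G$-stable open subset
of $Y_0$ is dense, and by Baire's theorem $Y_0$ contains a dense orbit $Gm$. By
\eqref{e:fell}, $\pi\prec\rho_m$.

(b) Apply Lemma \ref{l:local} to the complement $\Omega$ of $DH/H$, and let the
compact open set $D$ exhaust $G$. The operator $\rho_m(a)1_{DH}$ has finite
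rank, and Lemma \ref{l:nu} gives
\[
\limsup_{gH\to\infty}\nu_{a,C}(gm)\le\sup\nolimits_{\partial m}\nu_{a,C}.
\]
Therefore the essential norm of $\rho_m(a)$ is at most $\|a\|_{\partial m}$. By
density this holds for all $a\in C^*(G)$. If $\pi\not\prec\partial m$, there is
$a$ with $\|a\|_{\partial m}=0$ and $\pi(a)\ne0$. Then $\rho_m(a)$ is compact.
So $\pi$ is an irreducible representation of $\rho_m(C^*(G))$ which is nonzero
on the ideal of compact operators in this algebra. Every such representation
is a subrepresentation of the identity representation. \qed

\section{The orbit method for solvable groups}\label{s:orbit}

\subsection{Notation and terminology}\label{ss:notation}
Let $F$ be a finite extension of $\bQ_p$ and $\psi$ a nontrivial character of
$F$. From now on $G\subset GL_r(F)$ is the group of $F$-points of a linear
algebraic group which is commutative modulo its unipotent radical. Every
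connected solvable group is of this kind. Let $U$ be the group of $F$-points of
the unipotent radical. Lie algebras are denoted by the corresponding Gothic
letters, and stabilizers by subscripts. An \emph{algebraic subgroup} is a
Zariski closed subgroup of $G$. We use the following standard facts.

\begin{enumerate}[(F1)]
\item \cite{mostow} An algebraic subgroup $H$ has a Levi decomposition
$H=S\ltimes V$, where $V=H\cap U=\exp\fv$ and $S$ is a commutative algebraic
group of semisimple elements. Levi subgroups are $V$-conjugate, and every
semisimple element of $H$ (resp.\ $\fh$) is $V$-conjugate into $S$ (resp.\
$\fs$). An algebraic affine action of $S$ has a fixed point. A linear one is a
direct sum of finite extensions $E_j$ of $F$, on which $S$ acts irreducibly
through homomorphisms $S\to E_j^\times$.
\item \cite{BZ} Each orbit $Gf\subset\fu^*$ is locally closed and homeomorphic
to $G/G_f$, and the points of $\overline{Gf}\setminus Gf$ have stabilizers of
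larger dimension. Algebraic homomorphisms have closed image and are open onto
it.
\item \cite{moore,BS} For $f$ in the linear dual $\fu^*$ put
$\omega_f(X,Y)=f([X,Y])$. A \emph{polarization} at $f$ is a subalgebra
$\fp\subset\fu$ which is a maximal isotropic subspace for $\omega_f$. If
$P=\exp\fp$, then $Pf=f+\fp^\perp$. The representations
$\Ind_P^U(\psi\circ f\circ\log)$ define a homeomorphism
$\fu^*/U\to\widehat U$.
\end{enumerate}

We fix a Levi subgroup $T$ of $G$ and write $g\mapsto\bar g$ for the projection
$G\to T$. For semisimple $s\in G$ we abbreviate $1-\Ad s$ to $1-s$, so that
$\fu=\fu^s\oplus(1-s)\fu$.

Let $\fn\subset\fg$ consist of the elements all of whose eigenvalues $\lambda$
satisfy $|\lambda|\le|2p|$. Let $N\subset G$ consist of those with
$|\lambda-1|\le|2p|$. Since $G$ is triangular over $\overline F$, the set $\fn$
is an open Lie subring containing $\fu$, and $N$ is an open normal subgroup
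containing $U$. The exponential series defines a $G$-equivariant homeomorphism
$\exp:\fn\to N$. By the Jordan decomposition, $\exp(\fh\cap\fn)=H\cap N$ for
every algebraic subgroup $H$. We write $\widehat\fn$ for the Pontryagin dual of
$\fn$.

A pair $(H,\eta)$ is called \emph{algebraic} if $H$ is. For such a pair the
letters $V$ and $\fv$ always have the meaning given in (F1).

\begin{lem}\label{l:additive}
If $(H,\eta)$ is algebraic, then $\eta\circ\exp$ is a character of the additive
group $\fh\cap\fn$.
\end{lem}
\begin{proof}
We have $\eta|_V=\psi\circ f\circ\log$ for a unique $f\in\fv^*$, which is
therefore $H$-invariant. Extend $f$ by zero on $\fs$. This extension is the
differential of the homomorphism $se^X\mapsto f(X)$, so it is also
$H$-invariant. The semisimple part of $Y\in\fh\cap\fn$ is conjugate to the
$\fs$-component $Y_0$ of $Y$. Hence $\eta(e^Y)=\eta(e^{Y_0})\psi(f(Y))$, which
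is a character of $Y$.
\end{proof}

\subsection{Stable polarizations}\label{ss:pol}

\begin{defin}
The group $G$ is \emph{polarizable} if, for every $f\in\fu^*$, the form
$\omega_f$ has a maximal isotropic subspace stable under a Levi subgroup of
$G_f$.
\end{defin}

\begin{rems}\label{r:examples}
\begin{enumerate}[(1)]
\item If $U$ is commutative, then $G$ is polarizable.
\item Suppose that the eigenvalues of all elements of $G$ on $\fu$ lie in one
extension of $F$ of odd degree. Then $G$ is polarizable. Indeed, let $S$ be a
Levi subgroup of $G_f$ and let $\fl$ be maximal among $S$-stable isotropic
subspaces. An irreducible submodule of $\fl^\perp/\fl$ would have odd
dimension by (F1). The alternating form would be degenerate on it, hence zero,
contrary to maximality. So $\fl^\perp=\fl$.
\item In particular, every algebraic group of triangular matrices over $F$,
connected or not, is polarizable.
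\end{enumerate}
\end{rems}

Until \S\ref{ss:counter} we assume that $G$ is polarizable. We now construct
$G_f$-stable polarizations step by step. A \emph{chain} $c$ consists of
subalgebras $0=\fa_0\subset\dots\subset\fa_k=\fa$ of $\fu$ and a form
$\xi\in\fa^*$. Let $G_c$ be its stabilizer and $\fw$ the Lie algebra of
$G_c\cap U$. Thus $\fw$ normalizes $\fa$ and $\xi([\fw,\fa])=0$. We call $c$
\emph{good} if $\fa\subset\fw$ and $\fw$ is the $\omega_f$-orthogonal of $\fa$
for every extension $f\in\fu^*$ of $\xi$. A good chain is \emph{terminal} if
$\fw=\fa$.

\begin{lem}\label{l:step}
If $c$ is good and not terminal, there is a $G_c$-stable subspace $\fb$ with
\[
\fa\subsetneq\fb\subset\fw,\qquad[\fw,\fb]\subset\fa,\qquad\xi([\fb,\fb])=0.
\]
\end{lem}
\begin{proof}
Let $S$ be a Levi subgroup of $G_c$ and $\fz/\fa$ the center of $\fw/\fa$. The
group $G_c\cap U$ acts trivially on $\fz/\fa$. So it suffices to find a nonzero
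$S$-stable subspace of $\fz/\fa$ which is isotropic for $\xi([\cdot,\cdot])$.

Suppose there is none. Then this form is nondegenerate on $\fz/\fa$. Hence
$\fz'=\{X\in\fw:\xi([X,\fz])=0\}$ satisfies $\fw/\fa=\fz/\fa\oplus\fz'/\fa$. By
the Jacobi identity $\fz'\supset[\fw,\fw]$. Thus $\fz'/\fa$ is an ideal of the
nilpotent algebra $\fw/\fa$ meeting the center trivially. It follows that
$\fz'=\fa$ and $\fz=\fw$.

By (F1), $S$ fixes some extension $f$ of $\xi$. As $G$ is polarizable,
$\omega_f$ has an $S$-stable maximal isotropic subspace $\fl$. Since
$\fw=\fa^\perp$, the subspace $(\fl\cap\fw)+\fa$ is again maximal isotropic. It
is $S$-stable, and it differs from $\fa$ because $\fa^\perp\ne\fa$. This is a
contradiction.
\end{proof}

Choose $\fb$ for one chain in each $G$-orbit of good nonterminal chains, and
extend this choice equivariantly. For every extension $\zeta\in\fb^*$ of $\xi$
let $c_\zeta$ be the chain $(\fa_0\subset\dots\subset\fa\subset\fb,\zeta)$. Its
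stabilizer is $(G_c)_\zeta$, whose unipotent part has Lie algebra
$\{X\in\fw:\zeta([X,\fb])=0\}$. So $c_\zeta$ is good. Let $\cC$ be the set of
chains obtained from the zero chain by repeating this operation.

Restricting a form $f\in\fu^*$ at each step, we reach a unique terminal chain
in $\cC$. Its last term $\fp(f)$ is a polarization at $f$. We have
$\fp(gf)=\Ad(g)\fp(f)$, so $\fp(f)$ is $G_f$-stable.

\subsection{Orbit data}

\begin{defin}\label{d:data}
An \emph{orbit datum} over $f\in\fu^*$ is a pair $x=(\ell,\chi)$, where
$\ell\in\widehat\fn$ restricts to $\psi\circ f$ on $\fu$, and $\chi$ is a
character of $G_f$ with $\chi\circ\exp=\ell$ on $\fg_f\cap\fn$. We write
$f=f_x$, and we let $\sX$ be the $G$-set of all orbit data.
\end{defin}

Given $x\in\sX$ over $f$, put $P_x=\exp\fp(f)$ and $H_x=G_fP_x$. Since
$G_f\cap P_x=U_f$, there is a unique character $\eta_x$ of $H_x$ extending both
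$\chi$ and $\psi\circ f\circ\log|_{P_x}$. Define
\[
m_x=(H_x,\eta_x),\qquad\pi_x=\rho_{m_x}.
\]
Then $m_{gx}=gm_x$. The class of $\pi_x$ is known not to depend on the stable
polarization \cite{howe,duflo}, but we shall not need this. For an algebraic
pair $m=(H,\eta)$ put
\begin{align*}
A(m)&=\{f\in\fu^*:\psi\circ f=\eta\circ\exp\text{ on }\fv\},\\
\sX(m)&=\{x=(\ell,\chi)\in\sX:\ell=\eta\circ\exp\text{ on }\fh\cap\fn,\ \
\chi=\eta\text{ on }H\cap G_{f_x}\}.
\end{align*}
Both sets are $H$-stable. The first is a translate of $\fv^\perp$, and $\fv$ is
isotropic for each of its elements. We also record that, for $X\in\fu$ and
$Y\in\fn$,
\begin{equation}\label{e:move}
(e^X\ell)(Y)=\ell(Y)\,\psi(-f([X,Y]))\quad
\text{if }f((\ad X)^kY)=0\text{ for all }k\ge2 .
\end{equation}

Part (c) of the next lemma is the classification of \cite{howe,duflo} in our
notation.

\begin{lem}\label{l:data}
\begin{enumerate}[$($a$)$]
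\item Let $\chi$ be a character of $G_f$ equal to $\psi\circ f\circ\log$ on
$U_f$. The data $(\ell,\chi)$ over $f$ form exactly one $U_f$-orbit.
\item $\sX(m_x)=P_xx$ for every $x\in\sX$.
\item The map $x\mapsto\pi_x$ induces a bijection $\sX/G\to\Gh$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) By Lemma \ref{l:additive}, the conditions on $\ell$ define a character of
the closed subgroup $(\fg_f+\fu)\cap\fn$, and $\ell$ may be any extension of
it. The forms $f([X,\cdot])$ on $\fg$ with $X\in\fu$ are exactly those
vanishing on $\fg_f$. Such a form vanishes on $\fu$ if and only if $X\in\fu_f$.
By \eqref{e:move}, $U_f$ acts transitively on the extensions.

(b) The characters $\ell$ and $\eta_x\circ\exp$ agree on $\fg_f\cap\fn$ and on
$\fp(f)$, so $x\in\sX(m_x)$. Conversely, by (F3) any element of $\sX(m_x)$ is
$P_x$-conjugate to a datum over $f$. Its second component must be $\chi$, and
(a) applies.

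(c) The representation $\Ind_{H_x}^{G_fU}\eta_x$ restricts on $U$ to the
irreducible representation attached to $f$, whose stabilizer in $G$ is $G_fU$.
Varying $\chi$ twists it by all characters of the commutative group $G_fU/U$.
The group $U$ is of type I, and the $G$-orbits in $\widehat U$ are locally
closed by (F2) and (F3). The assertion now follows from (a) and Mackey's
theorem on group extensions \cite{mackey}.
\end{proof}

\subsection{The spectrum of a monomial representation}
Let $m=(H,\eta)$ be algebraic and $f\in A(m)$. We call a semisimple element
$s\in H\cap G_f$ \emph{rigid} for $(m,f)$ if
\[
\dim(1-s)\fv=\dim(1-s)\fp(f).
\]

\begin{prop}\label{p:spectrum}
Let $m=(H,\eta)$ be an algebraic pair.
\begin{enumerate}[$($a$)$]
\item $\rho_m\prec\{\pi_x\}_{x\in\sX(m)}$.
\item Let $x=(\ell,\chi)$ be a datum over $f\in A(m)$. If $\chi(s)=\eta(s)$ for
every $s$ which is rigid for $(m,f)$, then $\pi_x\prec\rho_m$.
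\end{enumerate}
\end{prop}
\begin{proof}
Say that $m$ is \emph{adapted} to $c\in\cC$ if $\exp\fa\subset H\subset G_c$
and $\eta\circ\exp=\psi\circ\xi$ on $\fa$. Every algebraic pair is adapted to
the zero chain. We prove the proposition for pairs adapted to $c$ by
descending induction on $\dim\fa$.

\medbreak\noindent\emph{Terminal chains.} Here $\fv=\fa=\fp(f)$ for every
$f\in A(m)$. Fix such an $f$. Since $A(m)=Vf$, we have $H=(H\cap G_f)V$. The
group $G_fV/V$ is commutative and $\eta|_V$ extends to $G_fV$. So
$\Ind_H^{G_fV}\eta$ is weakly equivalent to the set of all extensions of $\eta$
to $G_fV$. By Lemma \ref{l:data}, each extension is $\eta_x$ for some
$x\in\sX(m_x)\subset\sX(m)$. This proves (a). In (b), all semisimple elements
of $H\cap G_f$ are rigid, so $\chi=\eta$ on $H\cap G_f$. Thus $\eta_x$ is one
of the extensions, and $\pi_x\prec\rho_m$.

\medbreak\noindent\emph{Decomposition for a nonterminal chain.} Let $\fb$ be
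the subspace chosen for $c$. Put $\fq=\fv\cap\fb$, $B=\exp\fb$ and $Q=\exp\fq$.
Note that $[\fv+\fb,\fb]\subset\fa\subset\fq$. Let $L\subset\fb^*$ be the set
of restrictions of elements of $A(m)$. It is an affine space over
$(\fb/\fq)^*$, and each $\zeta\in L$ gives a character
$e_\zeta=\psi\circ\zeta\circ\log$ of $B$.

The Fourier transform on $B/Q$ realizes $\sigma=\Ind_H^{HB}\eta$ on $L^2(L)$.
There $b\in B$ acts as multiplication by $\zeta\mapsto e_\zeta(b)$, and $H$
acts by $\eta$ times its natural unitary action. The group $V$ acts on $L$ by
the translations in
\[
L_0=\{\xi([X,\cdot]):X\in\fv\}\subset(\fb/\fq)^* .
\]
Let $H'\supset V$ be the kernel of the action of $H$ on $L/L_0$. By (F1), after
choosing a fixed point as origin we have $L/L_0=\bigoplus E_j$, and $H/H'$ is a
closed subgroup of $\prod E_j^\times$ acting by multiplication. Let
$L^\circ\subset L$ be the preimage of $\prod E_j^\times$. It is open and dense,
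its complement has measure zero, and $H_\zeta\subset H'$ for
$\zeta\in L^\circ$.

Any character $\theta$ of $H/H'$ extends to $\prod E_j^\times$. Multiplication
by this extension, viewed as a function on $L^\circ$, shows that
$\sigma\otimes\theta\cong\sigma$. Consequently
\[
\sigma\sim\sigma\otimes L^2(H/H')\cong\Ind_{H'B}^{HB}\Ind_{H'}^{H'B}\eta .
\]
The representation $\Ind_{H'}^{H'B}\eta$ also acts on $L^2(L)$, and the
$H'$-orbits in $L$ are the cosets of $L_0$. So it is the direct integral over
$L/L_0$ of the representations
\[
L^2(\zeta+L_0)\cong\Ind_{H'_\zeta B}^{H'B}(\eta e_\zeta).
\]
If we identify each coset with $L_0$ by means of an affine section, they form a
strongly continuous family. Thus the direct integral is weakly equivalent to
any dense subfamily. Put $m_\zeta=(H'_\zeta B,\eta e_\zeta)$. We have shown
that
\begin{equation}\label{e:decomp}
\rho_m\sim\{\rho_{m_\zeta}\}_{\zeta\in L}\sim
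\{\rho_{m_\zeta}\}_{\zeta\in L^\circ}.
\end{equation}
The pair $m_\zeta$ is adapted to $c_\zeta$, so the proposition holds for it.

\medbreak\noindent\emph{Inductive step for $($a$)$.} Let $\zeta\in L^\circ$ and
$x=(\ell,\chi)\in\sX(m_\zeta)$. It suffices to move $x$ into $\sX(m)$ by an
element of $B$. The characters $\ell$ and $\eta\circ\exp$ agree on
$\fh_\zeta\cap\fn$. The forms $\zeta([X,\cdot])$ on $\fh$ with $X\in\fb$ are
exactly those vanishing on $\fh_\zeta$. By \eqref{e:move}, for a suitable
$X\in\fb$ we have $e^X\ell=\eta\circ\exp$ on $\fh\cap\fn$. Replace $x$ by
$e^Xx$, which still lies in $\sX(m_\zeta)$. Since $f_x|_\fb=\zeta$, we have
$H\cap G_{f_x}\subset H_\zeta=H'_\zeta$. So $\chi=\eta$ on $H\cap G_{f_x}$, and
$x\in\sX(m)$.

\medbreak\noindent\emph{Inductive step for $($b$)$.} Put $\zeta=f|_\fb$, so
that $f\in A(m_\zeta)$. By \eqref{e:decomp} it suffices to show that an element
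$s'$ which is rigid for $(m_\zeta,f)$ lies in $H'_\zeta$ and is rigid for
$(m,f)$.

The map $X\mapsto\xi([X,\cdot])$ identifies $\fv/\fv_\zeta$ with $L_0$,
equivariantly for $H'_\zeta$. Since $H'$ acts trivially on $(\fb/\fq)^*/L_0$,
it induces an isomorphism
\begin{equation}\label{e:dual}
(1-t)(\fv/\fv_\zeta)\cong(1-t)(\fb/\fq)^*
\qquad\text{for semisimple }t\in H'_\zeta .
\end{equation}
By (F1) we can write $s'=bsb^{-1}$ with $b\in B$ and $s\in H'_\zeta$
semisimple. Both $f|_\fv$ and $b^{-1}f$ are fixed by $s$, so they vanish on
$(1-s)\fv$. For $X\in(1-s)\fv$ we obtain
\[
0=(b^{-1}f)(X)-f(X)=\xi([\log b,X]).
\]
By \eqref{e:dual}, the class of $\log b$ in $\fb/\fq$ is fixed by $s$. Hence
$s'\in Qs\subset H'_\zeta$. Applying \eqref{e:dual} to $t=s'$ gives
$\dim(1-s')\fv=\dim(1-s')(\fv_\zeta+\fb)$. As $\fv_\zeta+\fb$ is the Lie
algebra of the unipotent part of $H'_\zeta B$, the element $s'$ is rigid for
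$(m,f)$.
\end{proof}

\section{Brown's theorem for solvable groups}\label{s:brown}

\subsection{The setup}
We give $\sX$ the topology generated by two kinds of sets. The first consists
of the data $(\ell,\chi)$ with $\ell$ in a given open subset of $\widehat\fn$.
The second consists of those for which the graph of $\chi$ misses a given
compact subset of $G\times\bT$. This topology is second countable. A sequence
$x_n=(\ell_n,\chi_n)$ over $f_n$ converges to $x=(\ell,\chi)$ if and only if
\begin{enumerate}[(i)]
\item $\ell_n\to\ell$ in $\widehat\fn$, and
\item $\chi_n(g_n)\to\chi(g)$ whenever, along a subsequence, elements
$g_n\in G_{f_n}$ converge to $g$.
\end{enumerate}
Condition (i) implies $f_n\to f_x$, so that $g\in G_{f_x}$ in (ii). We give
$\sX/G$ the quotient topology and $\Gh$ the Fell topology.

\begin{thm}\label{t:main}
If $G$ is polarizable, the bijection $\sX/G\to\Gh$ is a homeomorphism. In
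particular this holds for every algebraic group of triangular matrices over
$F$.
\end{thm}

If $G=U$, then $\chi$ is determined by $\ell$ and (ii) follows from (i). So
$\sX=\fu^*$ as a topological space. In this case the unitary and smooth duals
are homeomorphic \cite[\S3]{maktouf2}, and the theorem reduces to
\cite[Theorem 3.1]{BS}.

\subsection{Limits of polarizations}

\begin{lem}\label{l:limits}
Let $y_n\in\sX$, and suppose that the pairs $m_{y_n}=(H_n,\eta_n)$ converge to
$m=(H,\eta)$ in $\cM$. After passing to a subsequence, the following hold.
\begin{enumerate}[$($a$)$]
\item $H$ is algebraic, and $\fh_n\to\fh$ in a Grassmannian.
\item For each semisimple $s\in H$ there are $w_n\to1$ in $U$ with
$w_nsw_n^{-1}\in H_n$ for large $n$.
\item Every $x\in\sX(m)$ is the limit of a sequence $x_n\in P_{y_n}y_n$.
\end{enumerate}
\end{lem}
\begin{proof}
By (F1), the image of $H_n$ in $T$ is the stabilizer in $T$ of some element of
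$\fu^*$. There are finitely many such stabilizers. So we may assume that the
image is a fixed group $S$, and that $\fh_n$ converges to a subalgebra $\fh'$.
As $\exp:\fn\to N$ is a homeomorphism onto an open set,
$H\cap N=\exp(\fh'\cap\fn)$. In particular $V=H\cap U$ is algebraic.

Let $h\in H$. Its semisimple part is $s=u\bar hu^{-1}$ for some $u\in U$. Put
\[
S_h=\{t\in S:\fu^t\supset\fu^{\bar h}\}.
\]
This is an algebraic subgroup containing $\bar h$. We claim that there are
$w_n\to1$ in $U$ such that $w_nuS_hu^{-1}w_n^{-1}\subset H_n$ for large $n$.

To prove this, we conjugate so that $u=1$ and $s=\bar h$. Let
$G^s=T\ltimes\exp\fu^s$ be the centralizer of $s$. The operator
$\Ad(h^{-1})-1$ is invertible on $(1-s)\fu$. Hence the map
\[
(1-s)\fu\times G^s\to G,\qquad(X,z)\mapsto e^Xze^{-X},
\]
is a local homeomorphism at $(0,h)$. Choose $h_n\in H_n$ with $h_n\to h$. After
conjugating $H_n$ by elements of $U$ tending to $1$, we may assume that
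$h_n\in G^s$. Since $\bar h_n\to s$, we have $\fu^{\bar h_n}\subset\fu^s$ for
large $n$. The semisimple part of $h_n$ is $G^s$-conjugate to $\bar h_n$, so
its centralizer lies in $G^s$. A Levi subgroup of $H_n$ containing this
semisimple part is commutative, and so it lies in $G^s$ too. The element of
that Levi subgroup above $t\in S_h$ has the form $tv$ with $v\in\exp\fu^s$. It
is semisimple and $t$ commutes with $v$, so $v=1$. This proves the claim.

The claim gives (b). It also shows that $uS_hu^{-1}\subset H$. Thus the
preimage of $S_h$ in $H$ is the algebraic group $uS_hu^{-1}V$, which contains
$h$. Only finitely many groups $S_h$ occur. So $H$ is a finite union of
algebraic subgroups, and is therefore algebraic. Its Lie algebra is $\fh'$,
which proves (a).

For (c), let $x=(\ell,\chi)$, and let $\fk\subset\fn$ be a compact open
subgroup. Since $m_{y_n}\to m$, the supremum of $|\eta_n\circ\exp-\ell|$ on
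$\fh_n\cap\fk$ tends to $0$. Two characters at uniform distance less than $1$
are equal. Hence for large $n$ some $\ell_n\in\widehat\fn$ agrees with $\ell$
on $\fk$ and with $\eta_n\circ\exp$ on $\fh_n\cap\fn$. Letting $\fk$ exhaust
$\fn$ slowly, we get $\ell_n\to\ell$.

The form $f_n$ defined by $\ell_n$ lies in $A(m_{y_n})=P_{y_n}f_{y_n}$, so
$G_{f_n}\subset H_n$. Then $x_n=(\ell_n,\eta_n|_{G_{f_n}})$ is a datum in
$\sX(m_{y_n})=P_{y_n}y_n$. If $g_n\in G_{f_n}$ tend to $g$, then
$g\in H\cap G_{f_x}$ and $\eta_n(g_n)\to\eta(g)=\chi(g)$. Thus $x_n\to x$.
\end{proof}

\subsection{Proof that the bijection is closed}
Let $\sZ\subset\sX$ be closed and $G$-stable, and let $\pi\in\Gh$ be weakly
contained in $\{\pi_y\}_{y\in\sZ}$. We must show that $\pi\cong\pi_y$ for some
$y\in\sZ$. Put
\[
d(x)=\dim G_{f_x}+\dim U_{f_x}.
\]
Both summands are upper semicontinuous on $\sX$. Let $d$ be the largest integer
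for which $\pi\prec\{\pi_y:y\in\sZ,\ d(y)=d\}$. Then
\begin{equation}\label{e:max}
\pi\not\prec\{\pi_y:y\in\sZ,\ d(y)>d\}.
\end{equation}

\medbreak\noindent\emph{Step 1: $\pi\prec\pi_y$ for a single $y\in\sZ$ with
$d(y)=d$.} By Theorem \ref{t:limit}(a), $\pi\prec\rho_m$, where
$m=(H,\eta)$ is the limit of pairs $m_{y_n}$ with $y_n\in\sZ$ and $d(y_n)=d$.
By Lemma \ref{l:limits}, $m$ is algebraic, $\sX(m)\subset\sZ$, and $d(x)\ge d$
for all $x\in\sX(m)$. By Proposition \ref{p:spectrum}(a),
$\pi\prec\{\pi_x\}_{x\in\sX(m)}$. In view of \eqref{e:max}, some $x\in\sX(m)$
has $d(x)=d$.

Write $x=\lim x_n$ as in Lemma \ref{l:limits}(c), and put $f=f_x$ and
$f_n=f_{x_n}$. Note that $m_{x_n}=m_{y_n}$. By semicontinuity,
$\dim G_{f_n}=\dim G_f$ and $\dim U_{f_n}=\dim U_f$ for large $n$. The first
equality gives $\fg_{f_n}\to\fg_f$. So $\fg_f\subset\fh$, and $H\cap G_f$ has
finite index in $G_f$. The second gives
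$\dim\fv\ge\dim\fp(f_n)=\dim\fp(f)$. So $\fv$ is a polarization at $f$, and
$A(m)=Vf$.

Every element of $\sX(m)$ is therefore $V$-conjugate to a datum over $f$ whose
second component is prescribed on a subgroup of finite index. By Lemma
\ref{l:data}(a), $\sX(m)$ meets only finitely many $G$-orbits, all with
$d(\cdot)=d$. Since $\pi$ is irreducible, $\pi\prec\pi_y$ for some
$y\in\sX(m)$.

\medbreak\noindent\emph{Step 2: $\pi\cong\pi_y$.} Let
$m'=\lim g_nm_y\in\partial m_y$, where $g_nH_y\to\infty$. By Lemma
\ref{l:limits}, $m'$ is algebraic, and each $z\in\sX(m')$ is the limit of a
sequence $g_np_ny$ with $p_n\in P_y$. Hence $z\in\sZ$ and
$f_z\in\overline{Gf_y}$. If $f_z$ were in $Gf_y$, then $g_np_nG_{f_y}$ would
converge by (F2), and so would $g_nH_y$. This is impossible. So $d(z)>d$, again
by (F2).

Proposition \ref{p:spectrum}(a) and \eqref{e:max} now give
$\pi\not\prec\partial m_y$. By Theorem \ref{t:limit}(b), $\pi$ is a
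subrepresentation of the irreducible representation $\pi_y$. \qed

\subsection{Proof of continuity}
Let $x_n=(\ell_n,\chi_n)$ converge to $x=(\ell,\chi)$, and put $f_n=f_{x_n}$
and $f=f_x$. It suffices to prove that $\pi_x\prec\{\pi_{x_n}\}$, because the
same argument then applies to every subsequence.

Write $m_{x_n}=(H_n,\eta_n)$. We have $\eta_n=\ell_n\circ\log$ on $H_n\cap N$,
and the $\ell_n$ are trivial on a common neighborhood of $0$. So all these
pairs lie in one compact set $\cM_J$. We may therefore assume that they
converge to a pair $m=(H,\eta)$ and that Lemma \ref{l:limits} applies. Then
$\eta=\ell\circ\log$ on $H\cap N$, so $f\in A(m)$. By \eqref{e:fell},
$\rho_m\prec\{\pi_{x_n}\}$. By Proposition \ref{p:spectrum}(b), it remains to
prove that $\chi(s)=\eta(s)$ when $s$ is rigid for $(m,f)$.

By Lemma \ref{l:limits}(b), after conjugating $x_n$ by elements tending to $1$
we may assume that $s\in H_n$. Put
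\[
\fu'=(1-s)\fu,\qquad\fv'=(1-s)\fv,\qquad\fv'_n=(1-s)\fp(f_n).
\]
Since $\fh_n\to\fh$ and these spaces are $s$-stable, the subspaces
$\fv'_n=\fh_n\cap\fu'$ converge to $\fv'=\fh\cap\fu'$. The form $f$ vanishes on
$\fu'$, so $\fu'$ is $\omega_f$-orthogonal to $\fu^s$. Hence $(1-s)\fp(f)$ is
maximal isotropic in $\fu'$. By rigidity, so is $\fv'$. It follows that the map
$X\mapsto\omega_f(X,\cdot)$ from $\fv'$ to $(\fu'/\fv')^*$ is surjective.

Choose a complement $\fc$ to $\fv'$ in $\fu'$. For large $n$ it is also a
complement to $\fv'_n$. Choose linear maps $\iota_n:\fv'\to\fv'_n$ converging
to the identity of $\fv'$. The polynomial maps
\[
\Phi_n:\fv'\to\fc^*,\qquad\Phi_n(X)=\bigl(e^{\iota_nX}f_n\bigr)\big|_\fc,
\]
have bounded degree and converge coefficientwise to $\Phi(X)=(e^Xf)|_\fc$. We
have $\Phi(0)=0$, and $d\Phi_0$ is surjective. By the implicit function
theorem, with the coefficients as parameters, there are $X_n\to0$ with
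$\Phi_n(X_n)=0$ for large $n$.

Put $p_n=e^{\iota_nX_n}\in P_{x_n}$. The form $p_nf_n$ vanishes on $\fc$. It
also vanishes on $\fv'_n$, because its restriction to $\fp(f_n)$ equals that of
$f_n$ and is $H_n$-invariant. So $p_nf_n$ vanishes on $\fu'$, that is, it is
fixed by $s$. The elements $g_n=p_n^{-1}sp_n\in G_{f_n}$ tend to $s$, and
condition (ii) gives
\[
\chi(s)=\lim\chi_n(g_n)=\lim\eta_n(g_n)=\eta(s).
\]
This completes the proof of Theorem \ref{t:main}. \qed

\subsection{A counterexample}\label{ss:counter}
The topological space $\sX$ is defined whether or not $G$ is polarizable. The
data over $f=0$ are the pairs $x_\theta=(\theta\circ\exp,\theta)$, where
$\theta$ is a character of $G/U$, and any orbit method must attach $\theta$ to
$x_\theta$.

Let $p$ be odd, $F=\bQ_p$ and $\ker\psi=\bZ_p$. Let $E=F(\delta)$ be the
unramified quadratic extension, with $\delta^2\in\bZ_p^\times$. In this
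subsection a bar denotes Galois conjugation. Put
$\langle w,w'\rangle=\tr(\delta w\overline{w'})$, and let $U=E\times F$ with the
product
\[
(w,z)(w',z')=\bigl(w+w',\,z+z'+\tfrac12\langle w,w'\rangle\bigr).
\]
The compact torus $T=\{t\in E:t\bar t=1\}$ acts by multiplication on $E$. Put
$G=T\ltimes U$. This group is not polarizable, since $T$ preserves no line in
$E$.

\begin{prop}\label{p:counter}
For this group there is no homeomorphism $\sX/G\to\Gh$ which sends $x_\theta$
to $\theta$ for every character $\theta$ of $T$.
\end{prop}
\begin{proof}
Put $T_k=T\cap(1+p^k\cO_E)$ for $k\ge1$. Fix a nontrivial character $\theta$ of
$T/T_1$, a group of order $p+1$. Since $N\cap T$ is a pro-$p$-group, $\theta$
is trivial on $N$.

Let $H_n=T\ltimes(p^{-n}\cO_E\times F)$, and let $\eta_n$ be the character of
$H_n$ which is trivial on $T$ and sends $(w,z)$ to $\psi(p^{2n}z)$. The
restriction of $\pi_n=\Ind_{H_n}^G\eta_n$ to $U$ is a lattice model of a
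Heisenberg representation. So $\pi_n$ is irreducible and infinite dimensional.
Since $(H_n,\eta_n)\to(G,1)$, we have $\pi_n\to1$.

The space of $\pi_n$ has a basis indexed by $E/p^{-n}\cO_E$, and $T$ fixes the
vector indexed by $0$. Any other class is represented by $p^{-n-k}u$ with
$k\ge1$ and $u\in\cO_E^\times$. Its stabilizer is $T_k$, which acts on the
corresponding vector by
\[
t\mapsto\psi\bigl(-\tfrac12p^{-2k}u\bar u\tr(\delta\bar t)\bigr).
\]
This is nontrivial at $t=(1+p^k\delta)/(1-p^k\delta)$, where
$\tr(\delta\bar t)$ has valuation $k$. Hence $\theta$ occurs in none of the
restrictions $\pi_n|_T$. As $T$ is compact, $\pi_n$ does not converge to
$\theta$.

It now suffices to prove that if $f_{x_n}\ne0$ and $x_n\to x_1$ in $\sX/G$,
then also $x_n\to x_\theta$ in $\sX/G$. The quotient map is open, so we may
assume that $x_n=(\ell_n,\chi_n)\to x_1$ in $\sX$. Put $f_n=f_{x_n}$. If $f_n$
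vanishes on the center of $\fu$, then $G_{f_n}=U$. Otherwise
$G_{f_n}=a_nTa_n^{-1}\times F$, where $a_n\in E$ is viewed as an element of $U$.

The trivial character of $\fn$ is $G$-fixed. So there are $R_n\to\infty$ in
$p^{\bZ}$ such that $b_n\ell_n\to1$ whenever $b_n\in E$ and $|b_n|\le R_n$.
Conjugation by $b_n$ replaces $a_n$ by $a_n+b_n$. We may thus arrange that
$|a_n|\ge R_n$, while keeping $\ell_n\to1$. Suppose that $g_n\in G_{f_n}$
converge to $g$, and let $t_n$ be the image of $g_n$ in $T$. Then either
$t_n=1$, or $g_n$ has $E$-component $(1-t_n)a_n$; as these components are
bounded, $t_n\to1$. So $g$ and almost all $g_n$ lie in $N$, and
$\chi_n(g_n)=\ell_n(\log g_n)\to1=\theta(g)$. Hence $x_n\to x_\theta$.
\end{proof}

\subsection{Concluding remarks}
Theorem \ref{t:main} and Proposition \ref{p:spectrum} together determine the
support of every algebraic monomial representation of a polarizable group:
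$\pi_x\prec\rho_m$ if and only if $x\in\overline{G\cdot\sX(m)}$. In particular,
$\pi_x\prec\pi_y$ if and only if $x\in\overline{Gy}$. The theorem also shows
that the topology of $\sX/G$ does not depend on the embedding $G\subset GL_r(F)$
used to define $\fn$.

Proposition \ref{p:counter} shows that polarizability cannot be dropped from
Theorem \ref{t:main}. We do not claim that the theorem fails for every group
which is not polarizable, and we have not obtained a description of $\Gh$ for
such groups. The example indicates that one would have to record which
characters of an anisotropic torus occur in its Weil representation.

\end{document}
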